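\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\dof}{\mathrm{dof}}
\newcommand{\hmu}{\widehat{\mu}_{\lambda}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{Ball}

\title{\bf The degrees of freedom of the Lasso by connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dossal, Kachour, Fadili, Peyr\'e and Chesneau proved the following for an arbitrary design matrix and for data outside an explicit finite union of hyperplanes. A Lasso solution with linearly independent active columns is a sparsest solution, and the Lasso response is locally the orthogonal projector onto the span of these columns, up to a translation. This yields an unbiased estimator of the degrees of freedom ($\dof$). We give a short, self-contained proof of their theorem, with the same exceptional set. The response is continuous and takes its values on finitely many affine branches, and two distinct branches can meet only over the excluded hyperplanes. Both assertions then follow from the connectedness of a ball. No perturbed solution is constructed, and the optimality inequalities for the inactive variables are never used. The argument also shows that the formula holds on a whole cell of the hyperplane arrangement.
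\end{abstract}

\paragraph{Keywords:} Lasso, degrees of freedom, piecewise affine maps, Stein's lemma.
\paragraph{AMS classification code:} Primary 62J07, secondary 90C31.

\section{Introduction}

\subsection{Problem statement}
Let $A$ be a real $n\times p$ matrix with columns $a_1,\dots,a_p$, and suppose that we observe
\begin{equation}\label{model}
y\sim\mathcal{N}(Ax^0,\sigma^2\mathrm{Id}),
\end{equation}
where $x^0\in\R^p$ is unknown and $\sigma>0$. Nothing is assumed about $n$, $p$ or the rank of $A$. Given $\lambda>0$, the Lasso \cite{tibshirani} estimates $x^0$ by a solution of
\begin{equation}\label{lasso}\tag{$\mathrm{P}_1(y,\lambda)$}
\min_{x\in\R^p}\ \tfrac12\|y-Ax\|_2^2+\lambda\|x\|_1 .
\end{equation}
The objective is continuous and coercive, so the set $\M_{y,\lambda}$ of solutions is nonempty. It may be infinite, but all its elements give the same response $\hmu(y)=Ax$ (Lemma~\ref{basic} below).

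The $\dof$ of this response, in the sense of \cite{efron}, is
\[
df=\frac1{\sigma^2}\sum_{i=1}^n\cov\big((\hmu(y))_i,\,y_i\big).
\]
Stein's lemma \cite{stein} states that, under \eqref{model}, every Lipschitz map $g:\R^n\to\R^n$ satisfies $\sum_i\cov(g_i(y),y_i)=\sigma^2\,\E(\divg g(y))$. To estimate $df$ without bias, one therefore needs to describe $\hmu$ near almost every point.

\subsection{Contributions and related work}
Such a description was given in \cite{zou} when $A$ has full column rank. For general $A$ it is the main theorem of Dossal et al.\ \cite[Theorem~1]{dossal}, and a closely related result was found independently by Tibshirani and Taylor \cite{tt}. In both papers one starts from a solution at $y$, moves it with the data, and checks that the optimality conditions survive.

Our contribution is a proof of \cite[Theorem~1]{dossal} which dispenses with this construction. It consists of three observations.
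\begin{enumerate}
\item Differentiating in the nonzero coordinates of a solution shows that $\hmu(y)$ is the value at $y$ of one of finitely many affine maps.
\item Two distinct maps of this family can agree only on the hyperplanes excluded in \cite{dossal}.
\item As $\hmu$ is continuous, it cannot pass from one map to another within a connected set that avoids these hyperplanes.
\end{enumerate}
The minimality of the support comes out of the same argument. The proof relies on no outside result about the Lasso, about polyhedra or about subdifferentials.

\subsection{Overview of the paper}
The theorem and its consequence for the $\dof$ are stated in Section~\ref{results}. Section~\ref{prior} compares our argument with earlier ones and identifies what we borrow. Section~\ref{proofs} contains the proofs, and Section~\ref{discussion} two complements.

\section{Main results}\label{results}

\subsection{Local form of the response}
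For $I\subseteq\{1,\dots,p\}$, write $A_I=(a_i)_{i\in I}$ and let $V_I$ be the span of these columns. The orthogonal projector onto a subspace $V$ is $P_V$. The support of $x$ is $\supp(x)=\{i:x_i\neq0\}$, and $x_I=(x_i)_{i\in I}$. We call $I$ \emph{independent} if $A_I$ has full column rank. For independent $I$ and $S\in\{-1,1\}^I$, set
\[
A_I^+=(A_I^\Tr A_I)^{-1}A_I^\Tr,\qquad d_{I,S}=(A_I^+)^\Tr S .
\]
The empty set is independent, with $V_\emptyset=\{0\}$ and $d_{\emptyset,S}=0$. As in \cite{dossal}, define
\begin{align}
H_{I,j,S}&=\big\{u\in\R^n:\ \langle P_{V_I^\perp}a_j,u\rangle=\pm\lambda\,(1-\langle a_j,d_{I,S}\rangle)\big\},\label{hyper}\\
G_\lambda&=\R^n\setminus\bigcup_{(I,j,S)\in\Omega}H_{I,j,S},\nonumber
\end{align}
where $\Omega$ consists of the triples with $I$ independent and $a_j\notin V_I$.\footnote{In \cite{dossal}, $A_I^+$ is defined for independent $I$ only. Admitting other sets $I$ in $\Omega$ could only shrink $G_\lambda$, so Theorem~\ref{main} covers that reading too.} For such a triple $P_{V_I^\perp}a_j\neq0$, so $H_{I,j,S}$ is a union of at most two hyperplanes. Hence $G_\lambda$ is open and its complement is Lebesgue null.

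\begin{theo}\label{main}
Let $\lambda>0$ and $y\in G_\lambda$. Let $x^*\in\M_{y,\lambda}$ have an independent support $I^*$. Then
\begin{equation}\label{minimal}
|I^*|=\min_{x\in\M_{y,\lambda}}|\supp(x)| ,
\end{equation}
and there is $\varepsilon>0$ such that, for all $z\in\ball(y,\varepsilon)$,
\begin{equation}\label{affine}
\hmu(z)=\hmu(y)+P_{V_{I^*}}(z-y).
\end{equation}
More precisely, let $C$ be any connected subset of $G_\lambda$ containing $y$. Then \eqref{affine} holds for all $z\in C$, and $V_{\supp(x)}=V_{I^*}$ for all $z\in C$ and all $x\in\M_{z,\lambda}$.
\end{theo}

Assertions \eqref{minimal} and \eqref{affine} are \cite[Theorem~1]{dossal}. The last part shows that any positive $\varepsilon<\dist(y,\R^n\setminus G_\lambda)$ will do.

\subsection{An unbiased estimator of the $\dof$}
For completeness, we also derive the statistical consequence \cite[Corollary~1]{dossal}.

\begin{cor}\label{dof}
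For every $y\in\R^n$, some element of $\M_{y,\lambda}$ has an independent support $I^*$. If $y\in G_\lambda$, then $\divg\hmu(y)=|I^*|$. Under \eqref{model}, $df=\E(|I^*|)$.
\end{cor}

\section{Relation to prior work}\label{prior}

\subsection*{Overdetermined case \cite{zou}}
Zou, Hastie and Tibshirani use the solution path and the continuity of the coefficient vector, which is unique in their setting. For general $A$ there may be many coefficient vectors, and we use only the continuity of the response.

\subsection*{General case \cite{dossal,tt,vaiter}}
The proof in \cite{dossal} starts from the necessary and sufficient optimality conditions and from the uniqueness of the response. It introduces the equicorrelation set $\{j:|\langle a_j,y-\hmu(y)\rangle|=\lambda\}$ and shows that the corresponding columns lie in $V_{I^*}$. It obtains \eqref{minimal} by treating solutions with independent and with dependent supports in turn. For \eqref{affine}, it builds a candidate solution at $z$ and chooses $\varepsilon$ so that its signs are preserved. It then verifies optimality for three classes of columns: the active ones, the other equicorrelated ones, and the rest.

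Tibshirani and Taylor identify the residual with the projection of $y$ onto a polyhedron. They show that, outside a null set, the support and signs of any solution persist under small changes of $y$. From this they deduce that the span of the active columns does not depend on the solution \cite[Lemmas~3, 6 and~7]{tt}. Their null set is defined differently from the complement of $G_\lambda$. Vaiter et al.\ \cite{vaiter} treat analysis penalties, again by showing that an explicit affine candidate remains optimal.

One can also appeal to the fact that the projection onto a polyhedron is locally affine almost everywhere (\cite{meyer}, \cite[Lemma~2]{tt}), or to the characterization of its smoothness by a relative interior condition \cite{hang}. After proving such a result, one still has to relate the faces of the polyhedron to the supports of the solutions and to $G_\lambda$.

The proof below needs the optimality conditions in one direction only, and only their equality part. It has no equicorrelation set, no candidate solution, no control of signs and no case distinction. In place of the uniqueness of the response it uses the Lipschitz continuity of $\hmu$. This takes a few lines, contains uniqueness, and is in any case what Stein's lemma calls for.

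\subsection*{Borrowed ingredients}
Lemma~\ref{basic} is standard, and its second part is the usual proof that proximal maps are nonexpansive \cite{moreau}. The affine maps \eqref{branch} are classical \cite{osborne,fuchs}. The computation \eqref{meet} is the one that \cite{dossal} applies to equicorrelated columns; we apply it to a pair of affine maps. The invariance of the active span at almost every point is due to \cite{tt}, and it is implicit in the proof of \cite{dossal}. Viewing a piecewise affine map as a continuous selection of affine maps is customary in nonsmooth analysis \cite{scholtes}. Mikkelsen and Hansen \cite[Section~3]{mikkelsen} use continuity to carry the stationarity equations to the common boundary of two Lasso selection regions, with the lemmas of \cite{tt} as an input. The support reduction in the proof of Corollary~\ref{dof} is that of \cite{rosset}.

What is new, as far as we know, is the remark that $G_\lambda$ keeps the affine maps apart, so that connectedness alone proves the theorem.

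\section{Proofs}\label{proofs}

\begin{lem}\label{basic}
Let $x\in\M_{z,\lambda}$ and $x'\in\M_{z',\lambda}$. Then
\begin{enumerate}
\item[(i)] $\langle a_i,z-Ax\rangle=\lambda\sign(x_i)$ for every $i\in\supp(x)$;
\item[(ii)] $\|Ax'-Ax\|_2\le\|z'-z\|_2$.
\end{enumerate}
In particular, $\hmu$ is well defined and $1$-Lipschitz.
\end{lem}

\begin{proof}
If $x_i\ne0$, the objective has a partial derivative in $x_i$ at $x$, and it must vanish. This is (i). For (ii), put $w=Ax'-Ax$. Comparing $x$ with $x+t(x'-x)$ for $0<t\le1$, and using the convexity of the norm, we get
\[
0\le-t\langle z-Ax,w\rangle+\tfrac{t^2}{2}\|w\|_2^2+t\lambda(\|x'\|_1-\|x\|_1).
\]
Divide by $t$ and let $t\to0$ to obtain $\langle z-Ax,w\rangle\le\lambda(\|x'\|_1-\|x\|_1)$. Adding the same inequality with $(z,x)$ and $(z',x')$ exchanged gives $\|w\|_2^2\le\langle z'-z,w\rangle$, and (ii) follows by Cauchy--Schwarz.
\end{proof}

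\begin{proof}[Proof of Theorem~\ref{main}]
For $I$ independent and $S\in\{-1,1\}^I$, call the affine map
\begin{equation}\label{branch}
L_{I,S}(z)=P_{V_I}z-\lambda d_{I,S}
\end{equation}
a \emph{branch}. Writing $m=A_Ic$ and solving for $c$, we see that
\begin{equation}\label{normal}
m=L_{I,S}(z)\quad\Longleftrightarrow\quad m\in V_I\ \text{ and }\ A_I^\Tr(z-m)=\lambda S .
\end{equation}

\emph{Step 1: every solution gives a branch.} Let $x\in\M_{z,\lambda}$. Choose $I\subseteq\supp(x)$ indexing a basis of $V_{\supp(x)}$, and let $S=\sign(x_I)$. By Lemma~\ref{basic}(i) and \eqref{normal}, $\hmu(z)=Ax=L_{I,S}(z)$. The linear part of this branch is the projector onto $V_{\supp(x)}$.

\smallskip
\emph{Step 2: two branches that agree at a point of $G_\lambda$ are the same map.} Suppose that $L_{I,S}(z)=L_{I',S'}(z)$ with $z\in G_\lambda$. Let $j\in I'$ and $\tau=S'_j\in\{-1,1\}$. By \eqref{normal} and \eqref{branch},
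\begin{equation}\label{meet}
\tau\lambda=\langle a_j,z-L_{I',S'}(z)\rangle=\langle a_j,z-L_{I,S}(z)\rangle
=\langle P_{V_I^\perp}a_j,z\rangle+\lambda\langle a_j,d_{I,S}\rangle .
\end{equation}
Since $d_{I,S}=\tau d_{I,\tau S}$, this says that $z\in H_{I,j,\tau S}$. As $z\in G_\lambda$, we must have $a_j\in V_I$. Thus $V_{I'}\subseteq V_I$, and $V_{I'}=V_I$ by symmetry. The two branches have the same linear part and agree at $z$, so they are equal.

\smallskip
\emph{Step 3: connectedness.} Let $C\subseteq G_\lambda$ be connected with $y\in C$, for instance a small ball centered at $y$. Consider the sets
\[
\{z\in C:\ \hmu(z)=L(z)\},
\]
where $L$ runs over the finitely many distinct branches. They cover $C$ by Step~1, they are disjoint by Step~2, and they are closed in $C$ by Lemma~\ref{basic}. Hence exactly one of them is nonempty; let $L$ be its branch. Then $\hmu=L$ on $C$, and every solution $x$ at every $z\in C$ gives this same branch in Step~1. Comparing linear parts, all these solutions have the same span $V_{\supp(x)}$, namely $V_{I^*}$, and the linear part of $L$ is $P_{V_{I^*}}$. This proves \eqref{affine} on $C$. Finally, for every $x\in\M_{y,\lambda}$,
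\[
|\supp(x)|\ \ge\ \dim V_{\supp(x)}=\dim V_{I^*}=|I^*| ,
\]
which is \eqref{minimal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dof}]
Take $x\in\M_{y,\lambda}$ whose support $I$ has the smallest cardinality. Suppose that $Ah=0$ for some $h\ne0$ supported in $I$. By Lemma~\ref{basic}(i), $\lambda\langle\sign(x),h\rangle=\langle y-Ax,Ah\rangle=0$. Let $t$ be a real number of least modulus such that $x_i+th_i=0$ for some $i\in I$. No coordinate of $x+th$ has the opposite sign to that of $x$, so
\[
\|x+th\|_1=\langle\sign(x),x+th\rangle=\|x\|_1 .
\]
Since $A(x+th)=Ax$, the vector $x+th$ is a solution with a smaller support, a contradiction. Hence $I$ is independent.

For $y\in G_\lambda$, \eqref{affine} gives $\divg\hmu(y)=\tr P_{V_{I^*}}=|I^*|$. The set $G_\lambda$ has full measure and $\hmu$ is Lipschitz, so Stein's lemma gives $df=\E(|I^*|)$.
\end{proof}

\section{Discussion}\label{discussion}
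We end with two complements, neither of which was needed above.

First, the proof gives a meaning to the exceptional set: \emph{$\R^n\setminus G_\lambda$ is exactly the set of points where two distinct branches agree.} One inclusion is Step~2. For the other, let $(I,j,S)\in\Omega$ and let $z$ satisfy the equation in \eqref{hyper} with the sign $\tau$. Then $\langle a_j,z-L_{I,\tau S}(z)\rangle=\tau\lambda$. By \eqref{normal}, $L_{I,\tau S}$ agrees at $z$ with the branch indexed by $I\cup\{j\}$ and the signs $(\tau S,\tau)$, whose linear part has a larger rank. Take for instance $a_1=(1,0)^\Tr$ and $a_2=(1,1)^\Tr$, the design by which \cite{dossal} shows that excluding transition points is not enough. The branches $z\mapsto(z_1-\lambda,0)$ and $z\mapsto(z_1-\lambda,z_2)$ meet along the line $z_2=0$, which is where that counterexample lies.

Second, the earlier proofs show along the way that the support and signs of $x^*$ persist near $y$. This can be recovered from Theorem~\ref{main}. Let $x(z)$ be supported in $I^*$ with $x(z)_{I^*}=x^*_{I^*}+A_{I^*}^+(z-y)$. For $z$ near $y$ it has the signs of $x^*$, and \eqref{affine} gives both $Ax(z)=\hmu(z)$ and $A_{I^*}^\Tr(z-\hmu(z))=\lambda\sign(x^*_{I^*})$. Therefore $\lambda\|x(z)\|_1=\langle z-\hmu(z),\hmu(z)\rangle$. By Lemma~\ref{basic}(i), every solution at $z$ satisfies the same identity. So $x(z)$ has the same image and the same $\ell_1$ norm as a solution, and is itself a solution.

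\end{document}
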